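\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\SideTitle}[1]{\bigbreak\noindent{\small\textbullet}\enskip\textsc{#1}\par\nobreak\smallskip}
\newcommand{\ZFm}{\mathsf{ZF}^{-}}
\newcommand{\ZFA}[1]{\ZFm+\textup{``}\aleph_{#1}\textup{ exists''}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\wCK}{\omega_1^{\mathsf{CK}}}
\newcommand{\WTD}[1]{\textup{Weak-Turing-Det}_{#1}(\Delta^1_1)}
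\newcommand{\bL}{\mathbb{L}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rec}{\leqslant_{\mathsf T}}
\newcommand{\hyp}{\leqslant_{\mathsf h}}
\newcommand{\eqH}{\equiv_{\mathsf h}}
\DeclareMathOperator{\Th}{Th}
\renewcommand{\le}{\leqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short route from weak $\Delta^1_1$ determinacy to $\aleph_\nu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sami proved in $\ZFm$ that a weak form of $\Delta^1_1$ Turing determinacy yields transitive models of $\ZFA{\nu}$ for all recursive $\nu$. We give a simpler proof, in two steps:
\begin{itemize}
\item[$\cdot$] If there is no such model for $\nu$, then each limit level of $\bL$ is determined up to isomorphism by infinitary sentences of quantifier rank at most $\omega+\nu+\omega+1$.
\item[$\cdot$] From this bound one writes down, for each recursive $\rho$, a Turing-cofinal $\Delta^1_1$ set in which no two distinct reals are $\Delta^0_\rho$-equivalent.
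\end{itemize}
\end{abstract}

\maketitle

\section*{Introduction}

Borel determinacy cannot be proved without iterating the power set operation through the countable ordinals. Friedman \cite{Fri71} discovered this before Martin \cite{Mar75} had proved the determinacy itself, and his argument already applies to games with Turing closed payoff.\footnote{For the cost of individual Borel levels, which we do not address, see \cite{Mar20,MS12,Hac17,AK24}.}
Sami \cite{Sam22} extracted the strength of $\Delta^1_1$ Turing determinacy from a hypothesis that asks a cofinal set for two nearby degrees in place of a whole cone. We reprove his theorem, over the same base theory $\ZFm$.

\begin{theorem*}[\ref{thm:main}]
Fix $\rho$ with $2\le\rho<\wCK$. Suppose that in each Turing-cofinal $\Delta^1_1$ set one can find two $\Delta^0_\rho$-equivalent reals of different Turing degrees. Then each of the theories $\ZFA{\nu}$, $\nu<\wCK$, has a transitive model.
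\end{theorem*}

\begin{corollary*}[\ref{cor:jump}]
These models exist as soon as each cofinal $\Delta^1_1$ set of degrees has a member whose jump is also a member.
\end{corollary*}

Like Sami, we suppose that a model is missing and produce a sparse cofinal set of complete theories. His set is $\Sigma^1_1$, and he proves it sparse by comparing two term models, both of which may be illfounded. This takes a rigidity lemma for nonstandard levels of $\bL$, then pseudo-wellfoundedness and a complexity bound on the comparison map, and a reflection theorem to pass between $\Delta^1_1$ and $\Sigma^1_1$. Cardinals of arbitrary limit levels must also be converted into models of $\ZFm$, by fine structure or by the argument of his appendix. All of these steps are replaced here by two observations.

\begin{itemize}
\item \emph{Sparseness can be written into the definition of the set} (Lemma~\ref{lem:sparse}). It then remains to see that the wellfounded theories belong to the set, so one of the two models under comparison is always a true $\bL_\alpha$.
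\item \emph{A limit level of $\bL$ either contains the desired model or is generated by its elements of small rank} (Lemma~\ref{lem:hull}). In the second case its copies are recognized by a back-and-forth test of fixed recursive length (Lemma~\ref{lem:scott}).
\end{itemize}

The ingredients have a history. The use of theories of levels of $\bL$, and of sets of bounded rank to compare their models, is Friedman's \cite{Fri71}. Letting one model expose the illfoundedness of another is the principle behind his games, as developed by Martin \cite{Mar20} and by Montalb\'an and Shore \cite{MS12,MS16}. The opening paragraph of the proof of Proposition~\ref{prop:refute} adapts a step of Sami's. Lemma~\ref{lem:hull} is a variant of familiar arguments about gaps in $\bL$ (compare \cite{MSr74}), and Lemma~\ref{lem:scott} is an instance of Scott's method \cite{Sco65}. Our contribution is the way these are combined.

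\section{Preliminaries and notation}

We use only textbook facts: see \cite{Mos09} for effective descriptive set theory, \cite{Dev84} for constructibility, and \cite{Bar75} for admissible sets and infinitary logic.

\subsection{The base theory.}
We argue in $\ZFm$, set theory without Power Set, and handle sets of reals through their definitions.\footnote{Shoenfield's theorem and the closure properties of $\Sigma^1_1$ and $\Delta^1_1$ are available already in $\Pi^1_1$-$\mathsf{CA}_0$; see \cite{Sim09}. The models we produce satisfy Collection, and hence Replacement.}
Our reals are subsets of $\omega$, viewed as points of Baire space through their characteristic functions. Theories are reals by G\"odel numbering. We write $\rec$ and $\hyp$ for Turing and hyperarithmetic reducibility, and $\eqH$ for hyperarithmetic equivalence. A set $A$ is \emph{Turing-cofinal} if each real is recursive in a member of $A$. ``Definable'' means first-order definable, with no parameters other than those mentioned.

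\subsection{Constructibility.}
Four facts about $\bL$ are needed.
\begin{itemize}
\item[(L1)] For limit $\gamma>\omega$, the map $\xi\mapsto\bL_\xi$ $(\xi<\gamma)$ and the canonical wellordering of $\bL_\gamma$ are definable over $\bL_\gamma$. Hence the elements definable from a given set of parameters form an elementary submodel.
\item[(L2)] There are arbitrarily large admissible ordinals.
\item[(L3)] If $Z$ is a $\Pi^1_1$ set of reals and $\alpha>\omega$ is admissible, then $Z\cap\bL_\alpha$ is definable over $\bL_\alpha$. (A tree in $\bL_\alpha$ is wellfounded iff it has a rank function in $\bL_\alpha$.)
\item[(L4)] (Shoenfield) A nonempty $\Pi^1_1$ set of reals has a constructible member.
\end{itemize}

\subsection{Term models.}\label{sub:models}
Let $\sT$ be Kripke--Platek set theory, with the full Foundation scheme, Infinity and $\bV=\bL$. Given an $\omega$-model $\cM$ of $\sT$, identify its wellfounded part with a transitive set. The ordinals of $\cM$ lying in this part are called \emph{standard}, and they form an ordinal $o(\cM)$.
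\begin{itemize}
\item[(M1)] If $\alpha<o(\cM)$, then $\bL_\alpha^{\cM}=\bL_\alpha$ and $\Th(\bL_\alpha)\in\cM$. If all ordinals of $\cM$ are standard, then $\cM=\bL_{o(\cM)}$.
\item[(M2)] If $x$ is a real in $\cM$ and $y\hyp x$, then $y\in\cM$.
\end{itemize}
As $\sT$ has definable Skolem functions, the definable elements of any of its models form an elementary submodel. Thus each complete, consistent, deductively closed $x\supseteq\sT$ has, up to isomorphism, exactly one model all of whose elements are definable: its \emph{term model} $\cM_x$. A copy of $\cM_x$ on $\omega$, with its satisfaction relation, is uniformly recursive in $x$. With $x$ ranging over such theories, put
\[
 B=\{x\mid \cM_x\text{ is an $\omega$-model}\},\qquad
 W=\{x\in B\mid \cM_x\text{ is wellfounded}\}.
\]
The set $B$ is arithmetical. For admissible $\alpha>\omega$ we have $\Th(\bL_\alpha)\in W$, since its term model embeds in $\bL_\alpha$. Finally, by Tarski's undefinability theorem:
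\begin{itemize}
\item[(M3)] If $x\in B$, then $x\notin\cM_x$.
\end{itemize}

\subsection{Back-and-forth equivalence.}\label{sub:bf}
Let $P,Q$ be structures for the language $\{\in\}$, and let $\bar p,\bar q$ be tuples of equal length from $P,Q$. By recursion on $\xi$, declare $\bar p\sim_\xi\bar q$ if the tuples satisfy the same atomic formulas and, for all $\zeta<\xi$,
\[
 \forall p'\,\exists q'\ (\bar pp'\sim_\zeta\bar qq')
 \quad\text{and}\quad
 \forall q'\,\exists p'\ (\bar pp'\sim_\zeta\bar qq').
\]
Write $P\sim_\xi Q$ if the empty tuples are so related, as they are when $P\cong Q$. By induction on formulas, $P\sim_\xi Q$ implies that $P$ and $Q$ satisfy the same $\mathcal L_{\infty\omega}$ sentences of quantifier rank at most $\xi$. This is the easy half of Karp's theorem \cite{Kar65}.

For a fixed $\eta<\wCK$, the relation $P\sim_\eta Q$ between structures on subsets of $\omega$ is $\Delta^1_1$. Indeed, the sequence $(\sim_\xi)_{\xi\le\eta}$, coded along a recursive wellordering, is the unique real satisfying a condition arithmetical in $P,Q$, so it may be quantified either existentially or universally.

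\section{Weak Turing determinacy and sparse sets}

Fix $\rho$ with $2\le\rho<\wCK$. Write $x\equiv_\rho y$ when each of $x,y$ is $\Delta^0_\rho$ in the other. This implies $x\eqH y$.

\begin{definition}[Sami]
$\WTD{\rho}$ asserts that any Turing-cofinal $\Delta^1_1$ set has members $x\equiv_\rho y$ of different Turing degrees.
\end{definition}

Any $\Delta^1_1$ relation gives a $\Delta^1_1$ set with no such pair.

\begin{lemma}\label{lem:sparse}
Let $R\subseteq B\times B$ be $\Delta^1_1$, and set
\[
 A_R=\bigl\{x\in B\bigm| (\forall y\in B)\,\bigl[\,y\neq x\ \&\ y\equiv_\rho x\implies R(x,y)\ \&\ \neg R(y,x)\,\bigr]\bigr\}.
\]
Then $A_R$ is $\Delta^1_1$, and no two distinct $x,y\in A_R$ satisfy $x\equiv_\rho y$.
\end{lemma}

\begin{proof}
A universal $\Sigma^0_\rho$ set gives a $\Delta^1_1$ map $(e,x)\mapsto x_e$ that lists the $\Sigma^0_\rho(x)$ subsets of $\omega$. So $\equiv_\rho$ is $\Delta^1_1$, and the quantifier on $y$ becomes a number quantifier on substituting $x_e$ for $y$. Hence $A_R$ is $\Delta^1_1$. Distinct members $x\equiv_\rho y$ of $A_R$ would satisfy both $R(x,y)$ and $\neg R(x,y)$.
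\end{proof}

\section{From weak Turing determinacy to transitive models}

Here are Sami's theorem and its corollary. The theorem is proved at the end of the section, by choosing $R$ so that $A_R$ is cofinal unless the model exists.

\begin{theorem}\label{thm:main}
If $2\le\rho<\wCK$ and $\WTD{\rho}$ holds, then each of the theories $\ZFA{\nu}$, $\nu<\wCK$, has a transitive model.
\end{theorem}

\begin{corollary}\label{cor:jump}
These models exist as soon as each cofinal $\Delta^1_1$ set of degrees has a member whose jump is also a member.
\end{corollary}

\begin{proof}
The closure of a $\Delta^1_1$ set under Turing equivalence is $\Delta^1_1$, and reals of degrees $d$ and $d'$ are $\Delta^0_2$-equivalent. So $\WTD{2}$ holds.
\end{proof}

From now on fix $\nu<\wCK$, and with it the recursive ordinals
\[
 \theta=\omega+\nu,\qquad \eta=\theta+\omega+1 .
\]

\SideTitle{Small levels.}

Call $\bL_\gamma$ \emph{small} if each of its elements is definable over $\bL_\gamma$ from parameters of von Neumann rank at most $\theta$.

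\begin{lemma}\label{lem:hull}
If $\gamma$ is a limit ordinal and $\bL_\gamma$ is not small, then $\bL_\kappa\models\ZFA{\nu}$ for some $\kappa<\gamma$.
\end{lemma}

\begin{proof}
Clearly $\gamma>\omega$. Let $H$ consist of the elements definable over $\bL_\gamma$ from parameters of rank at most $\theta$. Then $H\neq\bL_\gamma$, and $H\prec\bL_\gamma$ by (L1). Let $\kappa\le\gamma$ be the least ordinal not in $H$. It is a limit ordinal.

By induction, $\bL_\xi\subseteq H$ for all $\xi\le\kappa$: if $\xi<\kappa$ then $\bL_\xi\in H$, and each element of $\bL_{\xi+1}$ is definable from $\bL_\xi$ and members of $\bL_\xi$. Since $H\ne\bL_\gamma$, it follows that $\kappa<\gamma$. So $\kappa\in\bL_\gamma\setminus H$, which forces $\kappa>\theta$.

Let $\lambda$ be the least ordinal above $\kappa$ in $H\cup\{\gamma\}$. If $u\in H\cap\bL_\lambda$, the least $\xi$ with $u\in\bL_{\xi+1}$ lies in $H$ and below $\lambda$, hence below $\kappa$. Thus $H\cap\bL_\lambda=\bL_\kappa$. Since $\bL_\lambda$ either belongs to $H$ or equals $\bL_\gamma$, the Tarski--Vaught test gives
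\[
 \bL_\kappa=H\cap\bL_\lambda\prec\bL_\lambda,\qquad\text{where }\theta<\kappa<\lambda .
\]

As a limit level above $\omega$, $\bL_\kappa$ satisfies Extensionality, Foundation, Pairing, Union and Infinity. For each remaining existence statement, with parameters in $\bL_\kappa$, it suffices by elementarity to find a witness in $\bL_\lambda$.
\begin{itemize}
\item[--] \emph{Separation.} For $a\in\bL_\kappa$, the set $\{u\in a\mid\bL_\lambda\models\phi(u)\}$ equals $\{u\in a\mid\bL_\kappa\models\phi(u)\}$, and so belongs to $\bL_{\kappa+1}\subseteq\bL_\lambda$.
\item[--] \emph{Collection.} If $\bL_\kappa\models(\forall u\in a)\,\exists v\,\phi$, then $\bL_\lambda\models(\forall u\in a)(\exists v\in b)\,\phi$ for $b=\bL_\kappa$.
\item[--] \emph{Some set contains all sets of rank at most $\theta$.} Both levels are now known to satisfy $\ZFm$, so they compute ranks correctly. Each element of $\bL_\lambda$ of rank at most $\theta$ lies in $H\cap\bL_\lambda$, so $\bL_\kappa$ is again a witness.
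\end{itemize}
Inside $\bL_\kappa$, therefore, the sets $\bV_{\omega+\xi}$ exist for all $\xi\le\nu$. They are wellorderable there, and by Cantor's theorem their cardinalities increase strictly with $\xi$. Hence $\aleph_\nu$ exists in $\bL_\kappa$.
\end{proof}

\begin{lemma}\label{lem:scott}
If $\bL_\gamma$ is small and $Q$ is any structure with $\bL_\gamma\sim_\eta Q$, then $Q\cong\bL_\gamma$.
\end{lemma}

\begin{proof}
For $p\in\bL_\gamma$ define, by $\in$-recursion, the formula
\[
 \varepsilon_p(v):\qquad
 (\forall w\in v)\bigvee_{q\in p}\varepsilon_q(w)\ \wedge\ \bigwedge_{q\in p}(\exists w\in v)\,\varepsilon_q(w).
\]
By induction, $p$ is its only solution in $\bL_\gamma$, and its quantifier rank is at most $\operatorname{rank}(p)+1$. For $u\in\bL_\gamma$, take the least definition $\phi(v,p_1,\dots,p_n)$ of $u$ from parameters of rank at most $\theta$, and let
\[
 \delta_u(v):\qquad
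 \exists w_1\cdots\exists w_n\,\Bigl(\phi(v,w_1,\dots,w_n)\wedge\bigwedge_i\varepsilon_{p_i}(w_i)\Bigr).
\]
This formula has quantifier rank below $\theta+\omega$, and $u$ is its only solution in $\bL_\gamma$. For $t,u\in\bL_\gamma$, the sentences
\begin{gather*}
 \exists!v\,\delta_u(v),\qquad
 \forall v\bigvee_{s\in\bL_\gamma}\delta_s(v),\qquad
 \exists v\,\bigl(\delta_t(v)\wedge\delta_u(v)\bigr),\\
 \exists v\,\exists w\,\bigl(\delta_t(v)\wedge\delta_u(w)\wedge v\in w\bigr)
\end{gather*}
have quantifier rank at most $\eta$, so each has the same truth value in $Q$ as in $\bL_\gamma$. In the order listed, they show that the map sending $u$ to the solution of $\delta_u$ in $Q$ is well defined, is onto, is one-to-one, and preserves $\in$ and $\notin$.
\end{proof}

\SideTitle{Wellfounded theories.}

To make $A_R$ cofinal, it is enough to arrange $W\subseteq A_R$.

\begin{lemma}\label{lem:cofinal}
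Every $\Sigma^1_1$ set $A\supseteq W$ is Turing-cofinal.
\end{lemma}

\begin{proof}
The set $Z$ of reals recursive in no member of $A$ is $\Pi^1_1$. If it is nonempty then, by (L4) and (L2), it meets $\bL_\alpha$ for some admissible $\alpha>\omega$. By (L3) and (L1), the $<_{\bL}$-least $z\in Z\cap\bL_\alpha$ is definable over $\bL_\alpha$. So $z\rec\Th(\bL_\alpha)\in W\subseteq A$, contrary to $z\in Z$.
\end{proof}

\begin{definition}
Let $x,y\in B$. A limit ordinal $b$ of $\cM_y$ is \emph{matched by $x$} if
\[
 \bL_a^{\cM_x}\sim_\eta\bL_b^{\cM_y}\quad\text{for some limit ordinal $a$ of $\cM_x$.}
\]
Say that $x$ \emph{refutes} $y$ if the limit ordinals of $\cM_y$ not matched by $x$ form a nonempty set with no least element.
\end{definition}

Refutation is a $\Delta^1_1$ relation: it is obtained from $\sim_\eta$ by number quantifiers, connectives and arithmetical substitutions (see \ref{sub:models} and \ref{sub:bf}).

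\begin{proposition}\label{prop:refute}
Suppose that $\bL_\gamma$ is small for every limit $\gamma$. If $x\in W$ and $y\in B$ are distinct and $x\eqH y$, then $x$ refutes $y$, and $y$ does not refute $x$.
\end{proposition}

\begin{proof}
Write $\cM_x=\bL_\alpha$ and $\beta=o(\cM_y)$. If $\alpha<\beta$, then $x=\Th(\bL_\alpha)\in\cM_y$ by (M1), so $y\in\cM_y$ by (M2), contradicting (M3). Hence $\beta\le\alpha$. If $\cM_y$ were equal to $\bL_\beta$, the symmetric argument would give $\alpha\le\beta$, and then $x=y$. So $\cM_y$ has nonstandard ordinals.

Let $b$ be a limit ordinal of $\cM_y$. If $b$ is standard, then $b<\alpha$, and $a=b$ shows that $b$ is matched by $x$. If $b$ is nonstandard, then $\bL_b^{\cM_y}$ is illfounded, so it is isomorphic to no true level $\bL_a$, and by Lemma~\ref{lem:scott} $b$ is not matched. The unmatched limit ordinals are thus exactly the nonstandard ones.

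Below any nonstandard ordinal of $\cM_y$ lies another. Removing its finite part, which is truly finite in an $\omega$-model, leaves a nonstandard limit ordinal. So there are nonstandard limit ordinals and there is no least one: $x$ refutes $y$. On the other hand, nothing refutes $x$, because $\cM_x$ is wellfounded.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Suppose that $\ZFA{\nu}$ has no transitive model. By Lemma~\ref{lem:hull}, every limit level of $\bL$ is small. Let $R(x,y)$ be the relation ``$x$ refutes $y$''. Proposition~\ref{prop:refute} gives $W\subseteq A_R$. By Lemma~\ref{lem:sparse}, $A_R$ is a $\Delta^1_1$ set with no two distinct $\Delta^0_\rho$-equivalent members, and by Lemma~\ref{lem:cofinal} it is Turing-cofinal. Thus $\WTD{\rho}$ fails.
\end{proof}

\begin{remark}
Sami also obtains the models from a companion hypothesis: that each Turing-cofinal $\Sigma^1_1$ set has members $x\eqH y$ of different Turing degrees. The proof above covers this on replacing $\equiv_\rho$ by $\eqH$ in the definition of $A_R$. The resulting set is $\Sigma^1_1$, since $\hyp$ is $\Pi^1_1$ and, by Kleene's theorem \cite[4D.3]{Mos09}, the quantifier $(\forall y\hyp x)$ preserves $\Sigma^1_1$. Lemma~\ref{lem:cofinal} and Proposition~\ref{prop:refute} apply as stated.
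\end{remark}

\end{document}
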